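\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathtools,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\normal}{\mathcal N}
\newcommand{\Dalg}{D_{\mathrm{alg}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Efficient Compression with Sparse Regression Codes:\\ The Algorithmic Limit and a Polynomial Gap via Spatial Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well a sparse regression code (SPARC) can compress a Gaussian source when its encoder is stable, meaning approximately Lipschitz in the source. For additive orthogonal regression codes with an i.i.d.\ Gaussian design and sections of bounded size, the least such distortion is the value of a stochastic control problem. It is approached by an encoder that uses a constant number of matrix-vector products. With $M$ choices per section, the best possible gap to the distortion-rate function is $(\log M)^{-3/2+o(1)}$. Greedy encoding gives $\log\log M/\log M$ and exhaustive search gives $M^{-\Omega(1)}$, so greedy encoding is suboptimal, and the remaining gap is not a defect of the codebook. We then show that spatial coupling removes the obstruction: coupled SPARCs reach gap $\eps$ with block length and encoding time polynomial in $1/\eps$. This answers a question of Venkataramanan, Sarkar and Tatikonda.
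\end{abstract}

\section{Introduction}

We ask how close an efficient encoder can bring a sparse regression code (SPARC) to the distortion-rate function $D^*(R)=e^{-2R}$ of a standard Gaussian source. SPARCs originate in channel coding \cite{JB} and were adapted to compression in \cite{KRG,VST}. With $M$ columns per section, successive cancellation (greedy) encoding leaves a gap to $D^*(R)$ of order $\log\log M/\log M$ \cite{VST}. Reeves and Venkataramanan \cite{RV} recently gave a sharp finite-length analysis of this encoder, and their lower bound shows that no power allocation removes the gap. A gap of $\eps$ therefore costs a design matrix of size exponential in $1/\eps$. Finding an encoder with complexity polynomial in $1/\eps$ was posed as an open problem in \cite[Sec.~IV-A]{VST}. A message passing encoder does better than the greedy one in simulations \cite{Wu}, but has no distortion guarantee.

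We first fix the class of codes. In suitable coordinates, an \emph{additive orthogonal} regression code \cite{RV} has codebook
\begin{equation}\label{eq:code}
\{A\beta \mid \beta\in\cB_1\times\dots\times\cB_L\},
\end{equation}
where each section $\cB_l\subset\R^{d_l}$ is a set of at most $M$ vectors of a common norm $c_l$, and $d_l\le M$. The design matrix $A$ is $n\times N$ with $N=\sum_l d_l$. The rate is $\frac1n\sum_l\log|\cB_l|$ nats, and the power is $P=\frac1n\sum_l c_l^2$. In a standard SPARC, $\cB_l$ consists of the $M$ coordinate vectors scaled by $c_l$. Signed and $K$-sparse SPARCs are other examples.

Our results give the following picture at a fixed rate, for large $M$ and $n\to\infty$.
\begin{center}
\begin{tabular}{llll}
Design & Encoder & Gap to $D^*(R)$ & \\ \hline
i.i.d. & greedy (correlation-based) & $\Theta(\log\log M/\log M)$ & \cite{VST,RV}\\
i.i.d. & best stable encoder (efficient) & $(\log M)^{-3/2+o(1)}$ & Theorems~\ref{thm:threshold} and \ref{thm:gap}\\
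i.i.d. & exhaustive search & $M^{-\Omega(1)}$ & Proposition~\ref{prop:opt}\\
coupled & efficient & $M^{-\Omega(1)}$ & Theorem~\ref{thm:coupled}
\end{tabular}
\end{center}
The lower bound in the second row holds for all section sets and power allocations, and permits unlimited preprocessing of $A$. The last row already holds when $n$ is polynomial in $M$.

Several earlier ideas enter. Our encoder builds its output as a martingale, like incremental message passing for spin glasses and projection pursuit \cite{Mon,EMS,MZ}. It orthogonalizes its statistics exactly, like the channel decoder of Barron and Cho \cite{BC}, and its main update is stochastic localization \cite{Eldan}. Huang and Sellke \cite{HS} obtained exact thresholds for Lipschitz algorithms from the branching overlap gap property. The results closest to Theorem~\ref{thm:threshold} are the control formulas of Huang, Sellke and Sun \cite{HSS} for spherical and Ising perceptrons, and of Montanari and Subag \cite{MS} for random equations. Our converse treats arbitrary section sets and assumes no regularity in $A$. It borrows the idea of uniform concentration from \cite{HS}, but uses one random matrix inequality in place of a tree of correlated instances.

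Spatially coupled SPARCs are known to achieve channel capacity \cite{RHV}, and coupling was proposed for binary compression in \cite{AMV}. Outside the SPARC family, polar lattices achieve $D^*(R)$ efficiently \cite{LSL}. For finite alphabets, polar codes with large kernels reach gap $n^{-1/2+\delta}$ \cite{Wang}, a better exponent than we prove for regression codes.

Section~\ref{sec:encoder} describes the encoder, Section~\ref{sec:main} states the results, and Section~\ref{sec:disc} lists what remains open.

\section{Martingale Encoding of Regression Codes}\label{sec:encoder}

Throughout, $x\sim\normal(0,I_n)$ is independent of $A$. Except in the coupled construction, $A$ has i.i.d.\ $\normal(0,1/n)$ entries, so our coefficients are $\sqrt n$ times those of \cite{RV}. An encoder may use a random seed $\zeta$. The reconstruction is $A\beta+z$, where the offset $z$ may depend on $(A,\zeta)$ but not on $x$. The distortion is $\frac1n\E\|x-A\beta-z\|^2$.

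A greedy encoder inspects each section once. Our encoder revisits all sections in each of $T$ rounds and commits gradually.

\begin{definition}
A \emph{$T$-round rule} consists of weights $p_1,\dots,p_T\ge0$ with sum one, and a martingale $m_0,\dots,m_T$ in $\R^N$ with $m_T\in\prod_l\cB_l$. Section $l$ of $m_t$ is a function of section $l$ of $g_1,\dots,g_t$ and of seeds $\zeta_{l,0},\dots,\zeta_{l,t}$. Here $g_t\sim\normal(0,I_N)$. All these inputs are independent, and they generate the filtration.
\end{definition}

Given a rule, the encoder splits the source as $x=x_1+\dots+x_T$ with independent $x_t\sim\normal(0,p_tI_n)$, by sampling the summands given their sum. It sets $r_0=0$ and computes, for $t=1,\dots,T$,
\begin{subequations}\label{eq:enc}
\begin{align}
y_t&=(I-U_{t-1})(x_t-Ar_{t-1}), & u_t&=y_t/\|y_t\|,\\
g_t&=\sqrt n\,(I-V_{t-1})A^\top u_t+V_{t-1}\xi_t,\\
r_t&=(I-V_{t-1})(m_t-m_{t-1}), & v_t&=r_t/\|r_t\|.
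\end{align}
\end{subequations}
Here $U_t$ and $V_t$ project onto the spans of $u_1,\dots,u_t$ and $v_1,\dots,v_t$, the $\xi_t$ are fresh standard Gaussian vectors, and $m_t$ is obtained from the rule. If $y_t=0$, then $u_t$ is any unit vector orthogonal to its predecessors. If $r_t=0$, then $v_t=0$. The output is $\beta=m_T$ and the offset is $z=-Am_0$.

\section{Main Results}\label{sec:main}

Write $k=\log M$. Unless stated otherwise, $c$, $C$ and implied constants are positive and depend only on $R$. The proofs appear in Appendix~\ref{app:proofs}.

\subsection{Finite-length distortion}

For a $T$-round rule, put $\nu_0=0$ and
\begin{equation}\label{eq:Delta}
\nu_t=\tfrac1n\E\|m_t-m_{t-1}\|^2,\quad a_t=\tfrac1n\E\langle m_t-m_{t-1},g_t\rangle,\quad
\Delta=\sum_{t=1}^T\big(\sqrt{p_t+\nu_{t-1}}-a_t\big)^2+\nu_T .
\end{equation}

\begin{theorem}\label{thm:finite}
For any code \eqref{eq:code} and any rule with $T<n$, the distortion $D_n$ of the encoder \eqref{eq:enc} satisfies
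\[
\big|\sqrt{D_n}-\sqrt\Delta\big|\le \frac{CT}{\sqrt n}\Big(1+c_*+\sqrt{P\log 2M}\Big),
\]
where $c_*=\max_lc_l$ and $C$ is an absolute constant.
\end{theorem}

The error is only linear in $T$, so polynomially many rounds are allowed. A rule can also be \emph{damped}: feeding it $\lambda g_t+\sqrt{1-\lambda^2}\,g_t'$, with a fresh Gaussian seed $g'_t$, multiplies $a_t$ by $\lambda\in[0,1]$ and changes nothing else in \eqref{eq:Delta}.

\subsection{The algorithmic distortion}

A \emph{code family} is a finite list of section sets $\cB_j\subset\R^{d_j}$ with rational weights $\rho_j>0$. Its member of length $n$ has $\rho_jn$ sections equal to $\cB_j$. Limits are taken over those $n$ for which these numbers are integers.

\begin{definition}
A sequence of encoders $\beta_n(x,A,\zeta)$ is \emph{stable} if there are maps $f_n(x,A,\zeta)\in\R^N$, Lipschitz in $x$ with constant $o(\sqrt n)$, such that $\E\|\beta_n-f_n\|^2=o(n)$.
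\end{definition}

Both $x$ and $\beta$ have norm of order $\sqrt n$, so the natural Lipschitz constant is of order one. That is what a fixed number of message passing or gradient iterations with Lipschitz updates produces. The definition restricts neither the running time nor the dependence on $A$.

\begin{definition}
A \emph{policy} consists of a probability density $p$ on $[0,\infty)$ and, for each $j$, a bounded martingale
\[
m_j(t)=m_j(0)+\int_0^t\Sigma_j\,dW_j,\qquad m_j(\infty)\in\cB_j .
\]
Here $W_j$ is a Brownian motion in $\R^{d_j}$ on an arbitrary filtered probability space, $\Sigma_j$ is a progressive matrix process, and $m_j(0)$ may be random. With $q(t)=\sum_j\rho_j\E\|\Sigma_j(t)\|_F^2$ and $w(t)=\sum_j\rho_j\E\tr\Sigma_j(t)$, the \emph{cost} of the policy is
\begin{equation}\label{eq:cost}
\int_0^\infty\Big(\sqrt{p(t)+q(t)}-w(t)\Big)_+^2\,dt .
\end{equation}
The \emph{algorithmic distortion} $\Dalg$ of the family is the infimum of the cost over policies.
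\end{definition}

In \eqref{eq:cost}, $p+q$ is the rate at which the source and the encoder's own moves add variance to the residual. The term $w$ measures the cancellation obtained by correlating those moves with $A$. It plays the part that the Gaussian width plays in \cite{RV}.

\begin{theorem}\label{thm:threshold}
Fix a code family.
\begin{enumerate}
\item Every stable sequence of encoders has $\liminf_nD_n\ge\Dalg$.
\item For every $\eps>0$ there is a rule, with $T$ and the section updates independent of $n$, for which the encoder \eqref{eq:enc} is stable and $\lim_nD_n\le\Dalg+\eps$.
\end{enumerate}
\end{theorem}

The encoder in the second part uses at most $2T$ matrix-vector products, $O(n)$ further arithmetic operations, and $O(n)$ evaluations of finitely many fixed functions.

Let $\Dalg(R,M)$ be the infimum of $\Dalg$ over all families of rate at most $R$ with $|\cB_j|\le M$.

\begin{theorem}\label{thm:gap}
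For every $R>0$ and all sufficiently large $M$,
\[
\frac{c}{k^{3/2}(\log k)^{1/2}}\;\le\;\Dalg(R,M)-e^{-2R}\;\le\;\frac{C(\log k)^{3/2}}{k^{3/2}} .
\]
The upper bound is attained by standard SPARCs with a suitable power allocation.
\end{theorem}

Thus stable encoding of an i.i.d.\ design reaches gap $\eps$ at section size $\exp(\eps^{-2/3+o(1)})$ and no sooner. The exponent has a simple origin. The encoder must resolve sections at a steady pace and then stop. The time at which a section is naturally resolved fluctuates by a relative amount $k^{-1/2}$. A fraction $k^{-1/2}$ of the sections must therefore be hurried, and each of them wastes about one of its $k$ nats.

Minimum-distance encoding achieves $D^*(R)$ when $M$ grows as a large power of $L$ \cite{VT}. The following quantitative version shows that the codebook is far better than stable encoders can exploit.

\begin{prop}\label{prop:opt}
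A standard SPARC of rate $R$, with equal coefficients and power $1-e^{-2R}$, has minimum-distance distortion at most $e^{-2R}+C(M^{-c}+n^{-1/4})$.
\end{prop}

\subsection{Spatially coupled designs}

A coupled SPARC has $\Lambda$ column blocks of $L_0$ sections each, and $\Lambda+H-1$ row blocks of $n_0$ rows each. Column block $j$ is connected to row blocks $j,\dots,j+H-1$. The entries of $A$ are independent $\normal(0,1/n_0)$ on connected blocks and zero elsewhere. Fewer than $\Lambda+H-1$ zero rows are appended to reach length $n$. Each section of $\beta$ has one nonzero entry, and these entries are all equal.

\begin{theorem}\label{thm:coupled}
For every $R>0$ there are $C_1,C_2,\eps_0>0$ with the following property. If $0<\eps<\eps_0$, $M=\lceil\eps^{-C_1}\rceil$ and $n\ge\eps^{-8}\log(1/\eps)$, then there is a coupled SPARC of length $n$ and rate at most $R$, with an encoder running in time polynomial in $n$, such that
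\[
\tfrac1n\E\|x-A\beta\|^2\le e^{-2R}+C_2\eps .
\]
In particular, a gap of $O((\log n/n)^{1/8})$ is achievable in polynomial time.
\end{theorem}

Time is counted in real arithmetic, including exponentials, square roots and Gaussian samples. A table of polynomially many step sizes is part of the description of the code. No offset is needed.

\section{Discussion}\label{sec:disc}

Improving the section sets, as suggested in \cite{RV}, or refining a stable iterative encoder cannot make the gap of an i.i.d.\ regression code decay faster than a power of $\log M$. Changing the variance profile of the design matrix makes it decay as a power of $M$.

Our converse concerns stable encoders, with the family fixed as $n\to\infty$. It is not a lower bound against all polynomial-time algorithms. We have not determined the power of $\log\log M$ in Theorem~\ref{thm:gap} or optimized the exponent in Theorem~\ref{thm:coupled}. The performance of these encoders at practical block lengths remains to be tested.

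\appendices
\section{Gaussian inequalities and a uniform matrix bound}

We use the Gaussian Poincar\'e and concentration inequalities \cite{BLM}. In particular, a standard Gaussian vector lies farther than $r$ from a set of probability at least $1/2$ with probability at most $e^{-r^2/2}$. We also use Gordon's inequality \cite{Gordon}: if $G\in\R^{n\times d}$, $h\in\R^n$ and $g\in\R^d$ are standard Gaussian and $\psi$ is continuous, then
\begin{equation}\label{eq:gordon}
\E\min_{\|z\|=1}\big(\|Gz\|+\psi(z)\big)\ge\E\|h\|-\E\max_{\|z\|=1}\big(\langle g,z\rangle-\psi(z)\big).
\end{equation}

For $J\in\R^{N\times n}$, let $J_l$ be the rows in section $l$ and $\|J_l\|_*=\tr(J_lJ_l^\top)^{1/2}$.

\begin{lemma}\label{lem:matrix}
Fix a code family and $\eps\in(0,1)$. There is $K<\infty$ such that, with probability tending to one, every $J\in\R^{N\times n}$ satisfies
\[
\|I-AJ\|_F+\frac{1+\eps}{\sqrt n}\sum_l\|J_l\|_*+K\|J\|_\op\ge(1-\eps)\sqrt{n+\|J\|_F^2}.
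\]
\end{lemma}

\begin{IEEEproof}
Constants in this proof depend on the family and on $\eps$.

\emph{One column.} Fix a positive definite $N\times N$ matrix $\Gamma$. For $z=(z_0,v)\in\R\times\R^N$ let $\psi(z)=\sqrt{\tr\Gamma}\,\|\Gamma^{-1/2}v\|$, and write $g=(g_0,g')$. Let $\Pi$ project away from the top $r=\lceil\sqrt N\rceil$ eigenvectors of $\Gamma$, and put $\lambda=\min\{1,\sqrt{\tr\Gamma}/\|\Gamma^{1/2}\Pi g'\|\}$. Then $\langle\lambda\Pi g',v\rangle\le\psi(z)$, so the maximum in \eqref{eq:gordon} is at most $\|g-(0,\lambda\Pi g')\|$. Since $\|\Pi\Gamma\|_\op\le\tr\Gamma/r$ and $\E\|\Gamma^{1/2}\Pi g'\|\le\sqrt{\tr\Gamma}$, the Poincar\'e inequality gives $\E(1-\lambda)^2\le1/r$. The expected maximum is therefore at most $\sqrt{r+1}+\sqrt{N/r}=o(\sqrt n)$.

By concentration, $\|Gz\|+\psi(z)\ge(1-\eps/2)\sqrt n\|z\|$ for all $z$, except with probability $e^{-cn}$. Take $G=[h,\sqrt nA]$ and $z=(\sqrt n/\|h\|,-v)$. With $e=h/\|h\|$ we obtain, except with probability $2e^{-cn}$,
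\begin{equation}\label{eq:column}
\|e-Av\|+\sqrt{\tr\Gamma/n}\,\|\Gamma^{-1/2}v\|\ge(1-\eps)\sqrt{1+\|v\|^2}\quad\text{for all }v.
\end{equation}
By rotational invariance, the same holds for each fixed unit vector $e$. The bounds are uniform in $\Gamma$.

Let $\mathcal A_\Gamma$ be the set of matrices satisfying \eqref{eq:column} for all $n$ coordinate vectors $e$. It has probability at least $1/2$ for large $n$. Taking $v=Je$ and applying the triangle inequality across columns gives, for $A'\in\mathcal A_\Gamma$ and all $J$,
\begin{equation}\label{eq:columns}
\|I-A'J\|_F+\sqrt{\tr\Gamma/n}\,\|\Gamma^{-1/2}J\|_F\ge(1-\eps)\sqrt{n+\|J\|_F^2}.
\end{equation}

\emph{A net.} For $J\neq0$, let $\Gamma_J$ be block diagonal with blocks $(J_lJ_l^\top)^{1/2}$, and let $\kappa=N/\tr\Gamma_J$. Round the entries of $\kappa\Gamma_J$ to the nearest multiples of $\eps/M$ and add $\eps I$. The result $\Gamma$ satisfies $\Gamma\succ\kappa\Gamma_J$ and $\tr\Gamma\le(1+2\eps)N$. Hence
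\[
\tr\Gamma\cdot\|\Gamma^{-1/2}J\|_F^2=\tr\Gamma\cdot\tr(\Gamma_J\Gamma^{-1}\Gamma_J)\le(1+2\eps)\Big(\sum_l\|J_l\|_*\Big)^2 .
\]
The rounded matrix is specified by at most $MN$ integers whose absolute values sum to $O(n)$, so only $e^{O(n)}$ matrices $\Gamma$ arise. For each of them, $A$ is within Frobenius distance $K$ of $\mathcal A_\Gamma$ except with probability $e^{-nK^2/2}$. For large $K$ this holds for all of them at once. Now use \eqref{eq:columns} and $\|(A-A')J\|_F\le K\|J\|_\op$.
\end{IEEEproof}

\section{Section martingales and a schedule}\label{app:sections}

\subsection{An entropy identity}

Let $m=m(0)+\int\Sigma\,dW$ be a martingale as in a policy, ending in a section set $\cB$, on a space with probability measure $\mathsf Q$. Let $\chi(t)=\E\|m(\infty)-m(t)\|^2$. Let $s(t)$ be deterministic, bounded, nondecreasing and absolutely continuous, with $s(0)=0$. Define
\[
Y_t=\int_0^t\sqrt{s'}\,dW+\int_0^ts'm,\qquad
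\log Z(b)=\int_0^\infty\sqrt{s'}\,\langle b-m,dW\rangle-\frac12\int_0^\infty s'\|b-m\|^2 .
\]
We compare two joint laws of the sample point and a vector $b\in\cB$. Under $\mathsf Q$, set $b=m(\infty)$. Under $\mathsf P$, draw $b$ uniformly and then draw the sample point from $Z(b)\,d\mathsf Q$.

By Girsanov's theorem, under $\mathsf P$ and given $b$ we have $Y_t\sim\normal(s(t)b,s(t)I)$. The form of $Z(b)$ shows that $Y_\infty$ is sufficient for $b$. Since $d\mathsf Q/d\mathsf P=|\cB|/Z(b)$ on $\{b=m(\infty)\}$, It\^o's isometry gives
\begin{equation}\label{eq:KL}
\mathrm{KL}(\mathsf Q\|\mathsf P)=\log|\cB|-\int_0^\infty\sqrt{s'}\,\E\tr\Sigma+\frac12\int_0^\infty s'\chi\;\ge0 .
\end{equation}

\subsection{Soft and hard sections}

Let $W$ be a Brownian motion in $\R^M$. Let $\omega$ be the expected maximum of $M$ independent standard Gaussians, so that $2k-O(\log k)\le\omega^2\le2k$ \cite[Prop.~1]{RV}.

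The \emph{soft} martingale is $\mu(s)=\mathrm{softmax}(Y(s))$, where $dY=\mathrm{softmax}(Y)\,ds+dW$ and $Y(0)=0$. The \emph{hard} martingale $\mu^{\rm h}(s)$ is the conditional distribution, given $W$ up to time $s$, of the index of the largest coordinate of $W(\omega^2)$. Put $F=1-\E\|\mu\|^2$ and $F^{\rm h}=1-\E\|\mu^{\rm h}\|^2$. Both functions are continuous and start at $1-1/M$.

\begin{lemma}\label{lem:sections}
The function $F$ is strictly decreasing, $\E\langle\mu(s),W(s)\rangle=\int_0^sF$, and $\int_0^\infty F=2k$. For large $M$,
\begin{equation}\label{eq:tails}
F(s)\le2e^{-(\sqrt s-\sqrt{2k})_+^2/4},\qquad 1-F(s)\le e^{-(\sqrt{2k}-1-\sqrt s)_+^2/4}.
\end{equation}
The function $F^{\rm h}$ is nonincreasing and vanishes for $s\ge\omega^2$. Moreover, $\E\langle\mu^{\rm h}(s),W(s)\rangle=\min(s,\omega^2)$ and $2\omega^2-2k\le\int_0^\infty F^{\rm h}\le\omega^2$.
\end{lemma}

\begin{IEEEproof}
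By the innovations representation, $Y$ has the law of $se_J+W'(s)$, with $J$ uniform and $W'$ an independent Brownian motion. The posterior of $J$ is $\mu$, and $d\mu=(\mathrm{diag}\,\mu-\mu\mu^\top)\,dW$. This gives the first two claims. Also, $F$ is the minimum mean squared error for $e_J$, so the identity $\frac{d}{ds}I(J;Y(s))=F(s)/2$ of \cite{GSV} gives the integral.

Let $\pi$ be the probability that $J$ is not the index of the largest coordinate of $Y(s)$. Then $F\le2\pi$ and $1-F\le\E\max_i\mu_i=1-\pi$. Further, $\pi=\Pr(\max_{i\ge2}Z_i-Z_1>\sqrt s)$ for independent standard Gaussians $Z_i$. This variable is $\sqrt2$-Lipschitz with mean in $[\sqrt{2k}-1,\sqrt{2k}]$, which proves \eqref{eq:tails}.

For the hard martingale, the correlation follows from $\E[W(s)\mid W(\omega^2)]=sW(\omega^2)/\omega^2$ for $s\le\omega^2$. The lower bound on the integral is \eqref{eq:KL} with $s(t)=\min(t,\omega^2)$.
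\end{IEEEproof}

Given $0=\tau_0<\tau_1<\dots<\tau_K$, either martingale yields a rule with $K+1$ rounds for a standard section of squared norm $\theta$. Set $m_t=\sqrt\theta\,\mu(\theta\tau_t)$ for $t\le K$. Let $g_t$ be the normalized increment of $W$, and use the intervening Brownian bridge as the seed. In the last round, draw the nonzero position from the current distribution. For a soft section, $\E\langle m_t-m_{t-1},g_t\rangle$ equals $\sqrt{\tau_t-\tau_{t-1}}$ times the average of $\theta F(\theta\tau)$ over $[\tau_{t-1},\tau_t]$. For a hard section it is at least the corresponding quantity with $F^{\rm h}$.

\subsection{The schedule}

The next lemma chooses the $\tau_t$ by the state evolution of a channel decoder with noise variance $D$. It bounds the excess distortion by an area between two curves.

\begin{lemma}\label{lem:schedule}
Let $0<D<1$ and $1-D=\chi_0>\dots>\chi_K\ge0$. Put $\tau_0=0$, $\tau_t=1/(D+\chi_{t-1})$ and $h_t=\tau_t-\tau_{t-1}$. Suppose that a rule with $K+1$ rounds has $p_1=1$, $\nu_{K+1}=\chi_K$, $a_{K+1}=0$ and, for $t\le K$,
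\[
\nu_t=\chi_{t-1}-\chi_t,\qquad a_t=\alpha_t\sqrt{h_t},\qquad 0\le\alpha_t\le\chi_{t-1}.
\]
Then $\Delta\le D+\chi_{K-1}+6D^{-2}\big(\log(1/D)-\sum_{t\le K}\alpha_th_t\big)$.
\end{lemma}

\begin{IEEEproof}
Let $\gamma_1=1$ and $\gamma_t=(\tau_t\tau_{t-1})^{-1/2}$ for $t\ge2$. Then $p_t+\nu_{t-1}=\gamma_t^2h_t$, so
\[
\Delta=\chi_{K-1}+\sum_{t\le K}h_t(D+\delta_t)^2,\qquad\delta_t=\gamma_t-D-\alpha_t\in[0,1].
\]
Let $\bar\gamma_t$ be the average of $\min(1,1/\tau)$ over $[\tau_{t-1},\tau_t]$. For $t\ge2$ this interval lies in $[1,1/D]$, so $\gamma_t-1/\tau_t\le h_t$ and $\bar\gamma_t-1/\tau_t\ge D^2h_t/2$. For $t=1$ both differences vanish. Since $1/\tau_t\ge D+\alpha_t$, it follows that $\delta_t\le2D^{-2}(\bar\gamma_t-D-\alpha_t)$. Finally, use $(D+\delta_t)^2\le D^2+3\delta_t$, $\sum_th_t\le1/D$, and
$\sum_th_t(\bar\gamma_t-D)\le\int_0^{1/D}(\min(1,1/\tau)-D)\,d\tau=\log(1/D)$.
\end{IEEEproof}

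\section{Proofs of main results}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:finite}}

Let $h_t=\sqrt n(I-U_t)Av_t+U_t\xi_t'$ with fresh standard Gaussian $\xi'_t$, or $h_t=\xi_t'$ if $v_t=0$. Reveal $A$ through the adaptive queries $A^\top u_1,Av_1,A^\top u_2,\dots$. Given the answers so far, the part of $A$ orthogonal to the queried directions on both sides is distributed as the same projection of an independent copy of $A$. Hence $g_t$ and $h_t$ are standard Gaussian given all that precedes them. All the $x_t$, $g_t$, $h_t$ and seeds of the rule are therefore independent. In particular, $(g_t,m_t)_t$ has exactly the law specified by the rule.

Set $x_{T+1}=0$ and $p_{T+1}=a_{T+1}=0$, and define $y_{T+1},u_{T+1}$ by \eqref{eq:enc}. We have
\[
y_{t+1}=(I-U_t)\big(x_{t+1}-\|r_t\|h_t/\sqrt n\big),\qquad
\sqrt nAv_t=(I-U_t)h_t+\sum_{s\le t}\langle g_s,v_t\rangle u_s\quad(v_t\ne0).
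\]
Moreover, $m_T-m_0=\sum_t(\|r_t\|+b_t)v_t$ with $b_t=\langle m_T-m_t,v_t\rangle$. Put $\hat a_t=\frac1n\langle g_t,(I-V_{t-1})(m_T-m_{t-1})\rangle$ and $\hat a_{T+1}=0$. Substitution gives
\begin{equation}\label{eq:resid}
x-A(m_T-m_0)=\sum_{t=1}^{T+1}\big(\|y_t\|-\sqrt n\,\hat a_t\big)u_t+\sum_{t=1}^TU_{t-1}x_t-\frac1{\sqrt n}\sum_{t=1}^Tb_t(I-U_t)h_t .
\end{equation}

Given the past of the martingale, its later increments have block diagonal covariance bounded by $c_*^2I$. Thus $\E b_t^2\le c_*^2$, and the last two sums in \eqref{eq:resid} have $L^2$ norms at most $T$ and $c_*T$. For the same reason, $\E\|V_{t-1}(m_t-m_{t-1})\|^2\le Tc_*^2$.

Next, $\|m_t-m_{t-1}\|^2$ is a sum of independent terms in $[0,4c_*^2]$, so its variance is at most $4c_*^2n\nu_t$. Consequently $\|r_t\|$ is within $c_*(2+\sqrt T)$ of $\sqrt{n\nu_t}$ in $L^2$. The norm $\|y_t\|$ equals $(p_t+\|r_{t-1}\|^2/n)^{1/2}$ times an independent chi variable with $n-t+1$ degrees of freedom, which is within $\sqrt{t+1}$ of $\sqrt n$ in $L^2$. Hence
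\[
\sum_t\E\Big(\|y_t\|-\sqrt{n(p_t+\nu_{t-1})}\Big)^2\le C\big(T^2c_*^2+T(1+P)\big).
\]

Finally, $\langle g_t,m_T-m_{t-1}\rangle$ has mean $na_t$ and is a sum of independent section terms. The $l$th term is at most $2\max_{b\in\cB_l}|\langle g_{t,l},b\rangle|$ in absolute value, so the variance is at most $CnP\log2M$. Also, $\E\langle V_{t-1}g_t,m_T-m_{t-1}\rangle^2\le4nPT$. Thus $n\E(\hat a_t-a_t)^2\le CP(T+\log2M)$. The $u_t$ are orthonormal, so these bounds and \eqref{eq:resid} prove the theorem. \IEEEQED

\begin{remark}\label{rem:extend}
The proof allows two extensions. First, several independent matrices may each run \eqref{eq:enc} on some of the sections of a common martingale. Their Gaussian vectors are all independent, so each matrix can regard those of the others as seeds. Second, the encoder may use approximations $\hat m_t$ in the convex hull of $\prod_l\cB_l$, computed from the same inputs, with $\E\|\hat m_t-m_t\|^4\le N^{-4}$. This adds $O(1)$ to the $L^2$ error in each of $b_t$, $\|r_t\|$ and $\sqrt n\hat a_t$.
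\end{remark}

\subsection{Proof of Theorem~\ref{thm:threshold}}

\emph{Converse.} Fix $\zeta$ and a matrix $A$ satisfying Lemma~\ref{lem:matrix}, and let $D(A,\zeta)$ be the conditional distortion. Write $x=X_1$ for a Brownian motion $X$ in $\R^n$. By martingale representation,
\[
m(t)\coloneqq\E[\beta\mid X_t]=m(0)+\int_0^tJ_s\,dX_s .
\]
The residual is a constant plus $\int_0^1(I-AJ_t)\,dX_t$, so $nD(A,\zeta)\ge\E\int_0^1\|I-AJ_t\|_F^2\,dt$.

The corresponding integrand for $f_n$ is $\E[\nabla f_n\mid X_t]$. Its operator norm is at most $\mathrm{Lip}(f_n)$, so
\[
\delta\coloneqq\frac1n\E\int_0^1\|J_t\|_\op^2\,dt\le\frac2n\Big(\mathrm{Lip}(f_n)^2+\E\big[\|\beta-f_n\|^2\mid A,\zeta\big]\Big).
\]
By stability, $\delta\to0$ in probability over $(A,\zeta)$.

Put $Q_t=1+\|J_t\|_F^2/n$, $S_t=\frac1n\sum_l\|J_{t,l}\|_*$ and $\Theta=\int_0^1Q_t\,dt$. By It\^o's formula,
\[
\Theta=1+P-\frac1n\|m(0)\|^2-\frac2n\int_0^1\langle m,J_t\,dX_t\rangle .
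\]
Hence $\E\Theta\le1+P$ and $\mathrm{Var}\,\Theta\le4P\delta$. Lemma~\ref{lem:matrix} implies
\[
(\sqrt{Q_t}-S_t)_+\le\big(\|I-AJ_t\|_F+K\|J_t\|_\op\big)/\sqrt n+2\eps\sqrt{Q_t},
\]
and therefore
\begin{equation}\label{eq:conv}
\Big(\E\int_0^1(\sqrt{Q_t}-S_t)_+^2\,dt\Big)^{1/2}\le\sqrt{D(A,\zeta)}+K\sqrt\delta+2\eps\sqrt{1+P}.
\end{equation}

We now extract a policy. Change time to $\theta=\int_0^tQ$, and freeze the process after $\Theta$. Section $l$ becomes a continuous martingale with covariation density $1_{\{\theta<\Theta\}}J_lJ_l^\top/Q$. On an extension of the space, it is a Brownian integral whose integrand is the positive square root of this matrix. For each $j$, select one of the sections of type $j$ uniformly at time zero. Let $p(\theta)=\E[1_{\{\theta<\Theta\}}/Q]$, which integrates to one. This policy has
\[
p+q=\pi\coloneqq\Pr(\theta<\Theta),\qquad w=\E\big[1_{\{\theta<\Theta\}}S/\sqrt Q\big].
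\]
By Jensen's inequality, the square of the left side of \eqref{eq:conv} is at least $\int(\pi-w)_+^2$. The cost of the policy is $\int(\sqrt\pi-w)_+^2$. For an independent copy $\Theta'$ of $\Theta$,
\[
\int(\sqrt\pi-\pi)^2\le\int\pi(1-\pi)=\tfrac12\E|\Theta-\Theta'|\le\sqrt{4P\delta}.
\]
Thus $\sqrt{\Dalg}$ is at most the right side of \eqref{eq:conv} plus $(4P\delta)^{1/4}$. Let $n\to\infty$ and then $\eps\to0$.

\emph{Achievability.} Sample a policy at times $0,h,\dots,(T-1)h$, and let $m_T$ be its terminal value. For $t<T$, let $g_t$ be the normalized Brownian increment and $p_t$ the integral of $p$ over the $t$th cell. Let $g_T$ be independent of the rest, and let $p_T$ be the remaining mass. Generating $m_t$ from its conditional law given $g_t$ and the past gives a rule. After damping,
\[
\Delta=\sum_{t<T}h\big(\sqrt{\bar p_t+\bar q_{t-1}}-\bar w_t\big)_+^2+p_T+\nu_{T-1}+\nu_T,
\]
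where bars denote cell averages and $\bar q_0=0$. Since $p,q\in L^1$ and $w\in L^2$, this tends to the cost as $h\to0$ and then $Th\to\infty$. By Theorem~\ref{thm:finite}, $D_n\to\Delta$.

It remains to make a fixed rule stable at an arbitrarily small loss. Perturb the weights so that all $p_t>0$. In the function defining $m_T$, replace $g=(g_1,\dots,g_T)$ by $\sqrt{1-\eta^2}\,g+\eta g'$, where the Gaussian $g'$ belongs to the last seed. Redefine the earlier $m_t$ as conditional expectations. The change in $\Delta$ vanishes as $\eta\to0$, by continuity in $L^2$. For $t<T$, each section of $m_t$ is now a Gaussian convolution of a bounded function, so it is Lipschitz in $g$, uniformly in the seeds.

By the proof of Theorem~\ref{thm:finite}, the following hold with probability tending to one, with constants depending on the rule: $\|A\|_\op=O(1)$; all $x_t,\xi_t$ have norm $O(\sqrt n)$; and all $y_t$, and all $r_t$ with $\nu_t>0$, have norm $\Theta(\sqrt n)$. If $\nu_t=0$ then $r_t=0$. Fix $(A,\zeta)$ and restrict to the $x$ for which these bounds hold. Induction in \eqref{eq:enc} shows that $\sqrt nu_t$ and $g_t$, and for $t<T$ also $m_t$ and $\sqrt nv_t$, are $O(1)$-Lipschitz in $x$.

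Approximate each of the finitely many terminal functions in $L^2$ by bounded functions whose Lipschitz constants in $g$ grow slowly with $n$. Extend the resulting map to all $x$ by Kirszbraun's theorem, and project onto the ball of radius $\sqrt{nP}$. This gives $f_n$. \IEEEQED

\subsection{Proof of Theorem~\ref{thm:gap}: lower bound}

Let $D=e^{-2R}$ and $\eta=(k\log k)^{-1/2}$. Fix a family and a policy. We may assume that the cost is at most $D+\eta$. Sections with one element play no role, so we may also assume $\sum_j\rho_j\le R/\log2$. Put
\[
\chi_j(t)=\E\|m_j(\infty)-m_j(t)\|^2,\qquad\chi=\sum_j\rho_j\chi_j,\qquad\phi=D+\chi,\qquad s(t)=\int_0^t\frac{p+q}{\phi^2}.
\]
Note that $q=-\phi'$. Let $\mathcal K_j$ be the divergence \eqref{eq:KL} for type $j$ with this $s$, and let $\mathcal K=\sum_j\rho_j\mathcal K_j$.

\emph{Step 1: the gap controls $\mathcal K$.} Apply $a_+^2\ge2ay-y^2$, with $y=D\sqrt{s'}$, to \eqref{eq:cost}. By \eqref{eq:KL}, $\int w\sqrt{s'}\le R-\mathcal K+\frac12\int s'\chi$. The cost is therefore at least $2D(\mathcal K-R)+D\int(p+q)/\phi$. Since $\int q/\phi=\log\phi(0)+2R$, we get
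\begin{equation}\label{eq:verify}
\frac{\mathrm{cost}}{D}-1\ge2\mathcal K+\Big(\log\phi(0)+\frac1{\phi(0)}-1\Big)+\int_0^\infty p\Big(\frac1\phi-\frac1{\phi(0)}\Big).
\end{equation}
All three terms are nonnegative. The second forces $\phi(0)=1+o(1)$ as $k\to\infty$, so there is $t_0$ with $\chi(t_0)=\eta$. The third then forces $\int_{t_0}^\infty p=O(\eta)$. With $s_0=s(t_0)$ and $s_1=s(\infty)$, it follows that
\[
s_0\ge\frac1{D+\eta}-\frac1{\phi(0)}\ge c,\qquad s_1-s_0=O(\eta).
\]

\emph{Step 2: no section has a sharp threshold.} Fix $j$. Let $\pi(s)$ be the optimal error probability for recovering a uniform $b\in\cB_j$ from $\sqrt s\,b+Z$, with $Z$ standard Gaussian. It is attained by the nearest-point estimate $\hat b$, and a union bound gives
\begin{equation}\label{eq:pair}
\Pr(\|\hat b-b\|^2>u)\le e^{k-su/8}.
\end{equation}
We claim that
\begin{equation}\label{eq:nosharp}
\pi(s_0)\le C\pi(s_1)+Ck^{-3}.
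\end{equation}
An observation at level $s_0$ is equivalent to two independent observations at level $s_0/2$. By \eqref{eq:pair}, the first gives an estimate $b_0$ with $\|b_0-b\|^2\le Ck$, except with probability $e^{-k}$. Add $ab_0$ to the second, where $a=\sqrt{s_1-s_0/2}-\sqrt{s_0/2}=O(\eta)$. The result is an observation at level $s_1-s_0/2$, shifted by $v=a(b_0-b)$. Outside the exceptional event, $\|v\|^2=O(1/\log k)$.

Given $b$ and the first observation, the log likelihood ratio of the shifted law to the unshifted one is $\normal(\|v\|^2/2,\|v\|^2)$ under the former. It exceeds a suitable constant with probability at most $k^{-3}$. Applying the optimal decoder for the unshifted pair, whose levels sum to $s_1$, proves \eqref{eq:nosharp}.

\emph{Step 3: transfer to the policy.} Use the laws $\mathsf P,\mathsf Q$ of \eqref{eq:KL}. Sufficiency of $Y_\infty$ and data processing give
\[
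\pi(s_1)\le\mathsf P(b\ne m_j(\infty))\le-\log\mathsf P(b=m_j(\infty))\le\mathcal K_j .
\]
Let $\hat b$ be the nearest-point estimate from $Y_{t_0}$, and let $f=\|b-\hat b\|^2/k$. Since $\hat b$ is known at time $t_0$, we have $\chi_j(t_0)\le k\E_{\mathsf Q}f$. The variational formula for divergence gives $\E_{\mathsf Q}f\le\mathcal K_j+\E_{\mathsf P}(e^f-1)$. By \eqref{eq:pair}, for a large constant $u_0$,
\[
\E_{\mathsf P}(e^f-1)\le e^{u_0}\pi(s_0)+\int_{u_0}^\infty e^{u+k-ks_0u/8}\,du\le C\pi(s_0)+e^{-k}.
\]
Together with \eqref{eq:nosharp}, this yields $\chi_j(t_0)\le Ck\mathcal K_j+Ck^{-2}$. Summing with weights $\rho_j$ gives $\eta\le Ck\mathcal K+Ck^{-2}$. Hence $\mathcal K\ge c\eta/k$, and \eqref{eq:verify} completes the proof. \IEEEQED

\subsection{Proof of Theorem~\ref{thm:gap}: upper bound}

Let $D=e^{-2R}$, $\eta=C_0\sqrt{(\log k)/k}$ with $C_0$ large, and $\gamma=\eta(\log k)/k$. We use soft sections for most of the code and hard sections for the remainder. We first describe a continuous distribution of squared norms $\theta$, counting sections per unit of $n$.

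Give soft sections the density $d\theta/(2k\theta)$ on $\mathcal I=[2kD(1+\eta),\,2k(1-\eta)]$. Their total weight is at most $R/k$, and their remaining variance at level $\tau$ is
\[
\chi^{\rm s}(\tau)=\frac1{2k}\int_{\mathcal I}F(\theta\tau)\,d\theta .
\]
By \eqref{eq:tails},
\begin{equation}\label{eq:soft}
0<\chi^{\rm s}(0)-\chi^{\rm s}(1)\le k^{-2},\qquad\chi^{\rm s}(1)=1-D-O(\eta),\qquad\chi^{\rm s}(1/D)\le k^{-2}.
\end{equation}
The same integral over all $\theta>0$ equals $1/\tau$. Hence $G(\tau)=1/\tau-\chi^{\rm s}(\tau)$ is nonincreasing, and $G(1)-G(1/D)=O(\eta)$.

For $u\in[1,1/D]$, add hard sections with $\theta=\omega^2/u$ and total initial variance $-dG(u)$. These sections are fully resolved at level $u$, and their total weight is $O(\eta/k)$. Let $\chi(\tau)$ be the remaining variance of all sections. Let $\tilde\chi\ge\chi$ be obtained by replacing $F^{\rm h}(s)$ with $(1-1/M)1_{\{s<\omega^2\}}$. By construction,
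\begin{equation}\label{eq:match}
\tilde\chi(\tau)=\frac1\tau-D+\chi^{\rm s}(1/D)\quad(1\le\tau\le1/D),\qquad
\chi(0)=\tilde\chi(0)=\tilde\chi(1)+\chi^{\rm s}(0)-\chi^{\rm s}(1).
\end{equation}
In particular, $\int_0^{1/D}\tilde\chi=2R+O(k^{-2})$.

By Lemma~\ref{lem:sections}, a unit weight of soft sections contributes $2k-O(1/k)$ to each of $\int_0^{1/D}\chi$ and $\int_0^{1/D}\tilde\chi$. A unit weight of hard sections contributes $2k-O(\log k)$ to each. So both integrals equal twice the rate, up to $O(\gamma)$. The rate is therefore $R+O(\gamma)$, and $\int_0^{1/D}\chi\ge2R-O(\gamma)$.

Put $D'=1-\chi(0)=D-O(k^{-2})$. By \eqref{eq:soft} and \eqref{eq:match}, $D'+\chi(\tau)<1/\tau$ on $[1,1/D]$. By continuity, this strict inequality and the estimates on the rate, on $D'$, on $\chi(1/D)$ and on $\int\chi$ survive a sufficiently fine approximation by finitely many types with rational weights.

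The sequence $\tau_0=0$, $\tau_t=1/(D'+\chi(\tau_{t-1}))$ therefore passes $1/D$ in finitely many steps. Choose $K$ with $\tau_{K-1}>1/D$, and use the rule of Appendix~\ref{app:sections}. After damping, Lemma~\ref{lem:schedule} applies with $D'$ in place of $D$, with $\chi_t=\chi(\tau_t)$, and with $\alpha_t$ the average of $\chi$ over $[\tau_{t-1},\tau_t]$. It gives $\Delta\le D+O(\gamma)$.

The proof of Theorem~\ref{thm:threshold} turns this rule into a stable encoder at an arbitrarily small loss, so $\Dalg\le\Delta$. All constants are locally uniform in $R$. Starting from $R-C\gamma$ in place of $R$ finishes the proof. \IEEEQED

\subsection{Proof of Proposition~\ref{prop:opt}}

Let $D=e^{-2R}=1-P$ and $y=A\beta+\sqrt D\,Z$, with $\beta$ uniform and $Z\sim\normal(0,I_n)$. Let $p_A$ be the density of $y$ given $A$, and let $\varphi$ be the standard Gaussian density. For $S\subset[L]$, put $\alpha=|S|/L$, $\bar\alpha=\min(\alpha,1-\alpha)$ and $y_S=(y-A_S\beta_S)/\sqrt{1-\alpha P}$, where the subscript restricts to the sections in $S$.

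In the mixture $p_A(y)$, group the codewords by the set $S$ on which they agree with $\beta$. Jensen's inequality over the columns not used by $\beta$ gives
\[
\E\,\mathrm{KL}(p_A\|\varphi)\le\E\log\sum_S\exp\Big\{-\frac n2\log(1-\alpha P)-n\alpha R+X_S\Big\},\qquad X_S=\frac{\|y\|^2-\|y_S\|^2}2 .
\]
The deterministic part of the exponent vanishes at $\alpha=0,1$. By strong convexity it is at most $-nP^2\bar\alpha/8$.

Let $X'_S=X_S$ if $\alpha\le1/2$, and $X_S'=X_S-X_{[L]}$ otherwise. In both cases $X'_S$ is half the difference of the squared norms of two standard Gaussian vectors whose coordinatewise correlation $r$ satisfies $1-r^2\le\bar\alpha/D$. For $\lambda=DP^2/16$ we thus have $\E e^{\lambda X'_S}=(1-\lambda^2(1-r^2))^{-n/2}\le e^{n\lambda^2\bar\alpha/D}$. Using $(\sum a_i)^\lambda\le\sum a_i^\lambda$ and $\E|X_{[L]}|\le\sqrt n$,
\[
\E\,\mathrm{KL}(p_A\|\varphi)\le\sqrt n+\frac1\lambda\log\sum_Se^{-n\lambda P^2\bar\alpha/16}\le\sqrt n+\frac1\lambda\log\big(2(1+M^{-c})^L\big).
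\]
Talagrand's inequality \cite{Tal} provides a coupling of $x\sim\varphi$ and $y\sim p_A$ with $\E\|x-y\|^2\le2\,\mathrm{KL}(p_A\|\varphi)$. The mean squared distance from $y$ to the codebook is at most $nD$, so the triangle inequality proves the claim. \IEEEQED

\subsection{Proof of Theorem~\ref{thm:coupled}}

\emph{Parameters.} Let $D=e^{-2R}$, $H=\lceil C_0/\eps\rceil$ with $C_0$ large, and $\Lambda=\lceil H/\eps\rceil$. Let $n_0=\lfloor n/(\Lambda+H-1)\rfloor$ and $L_0=\lfloor(R-\eps)n_0/k\rfloor$. Then $R_0=L_0k/n_0$ lies in $[R-2\eps,R-\eps]$, and the rate is at most $R_0$. Put $P=(1-D)/F(0)$ and $\kappa=Pk/R_0$, and give every section squared norm $\theta=\kappa/H$.

The threshold $\tau_*=2k/\kappa$ tends to $\log(1/D)/(1-D)\in(1,1/D)$ as $\eps\to0$. Fix a small constant $\eta>0$. By Lemma~\ref{lem:sections}, if $C_1$ is large then
\begin{equation}\label{eq:step}
\int_0^\infty PF(\kappa u)\,du=2R_0,\qquad
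1-F(\kappa(\tau_*-\eta))\le\eps^2,\qquad
F(\kappa(\tau_*+\eta))+\int_{\tau_*+\eta}^\infty F(\kappa u)\,du\le\eps^2 .
\end{equation}
For row blocks $a$ and column blocks $j$, define $\tau_{a,0}=0$ and
\begin{equation}\label{eq:SE}
\bar\tau_{j,t}=\frac1H\sum_{a=j}^{j+H-1}\tau_{a,t},\qquad
\chi_{a,t}=\frac PH\sum_{j\sim a}F(\kappa\bar\tau_{j,t}),\qquad
\tau_{a,t+1}=\frac1{D+\chi_{a,t}},
\end{equation}
where $j\sim a$ means that the blocks are connected. Each $\chi_{a,t}$ is strictly decreasing in $t$. Each $F(\kappa\bar\tau_{j,t})$ drops by at most one in total, so $\sum_t\max_a(\chi_{a,t-1}-\chi_{a,t})\le P\Lambda/H$. Hence there is $t_1=O(\eps^{-2})$ with $\chi_{a,t_1-1}\le\chi_{a,t_1}+D\eps$ for all $a$.

\emph{The recursion succeeds.} We show that $\chi_{a,t_1}=O(\eps^2)$ for all $a$, by a potential argument of the type in \cite{YJNP}. Let $D'=D(1+\eps)$. Let $\Phi$ be the map $\chi_{\cdot,t}\mapsto\chi_{\cdot,t+1}$ of \eqref{eq:SE}, but with $D'$ in place of $D$, with all $j\ge1$, and with all $a\in\mathbb Z$. This map is monotone and preserves nondecreasing profiles. Extended by zero, $\chi_{\cdot,t_1}$ satisfies $\chi_{\cdot,t_1}\le\Phi(\chi_{\cdot,t_1})$. So the iterates of $\Phi$ from the constant $P$ decrease to a nondecreasing fixed point $\chi\ge\chi_{\cdot,t_1}$.

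For this fixed point, $\tau_a=1/(D'+\chi_a)$ decreases from $1/D'$ to a limit $\tau_\infty$. Let $\bar\tau_j$ be its window averages. Since $\chi_{a+1}-\chi_a\le P/H$ and $F$ is decreasing,
\begin{align*}
\int_{\tau_\infty}^{1/D'}\Big(\frac1u-D'\Big)du-\frac P{HD}&\le\sum_a\chi_a(\tau_a-\tau_{a+1})\\
&=P\sum_{j\ge1}F(\kappa\bar\tau_j)(\bar\tau_j-\bar\tau_{j+1})\le\int_{\tau_\infty}^{1/D'}PF(\kappa u)\,du .
\end{align*}
Thus $\mathcal U(\tau_\infty)\le P/(HD)\le\eps/2$, where
\[
\mathcal U(\tau)=\int_\tau^{1/D'}\big(\min(P,1/u-D')-PF(\kappa u)\big)\,du .
\]
Now $\mathcal U(0)\ge\log((P+D')/D')-2R_0\ge\eps$. By \eqref{eq:step}, $\mathcal U(\tau)\ge\eps-O(\eps^2)$ for $\tau\le\tau_*-\eta$. For $|\tau-\tau_*|\le\eta$,
\[
\mathcal U(\tau)\ge\int_{\tau_*+\eta}^{1/D'}(1/u-D')\,du-2P\eta-O(\eps^2)\ge c,
\]
provided $\eta$ was chosen small enough. Therefore $\tau_\infty>\tau_*+\eta$, and $\chi_{a,t_1}\le P\eps^2$. With $K=t_1+1$, we also have $\bar\tau_{j,K}>\tau_*+\eta$ for all $j$.

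\emph{The encoder.} Each row block $a$ runs \eqref{eq:enc} with $p_1=1$, on its part of $x$ and its connected sections. It produces Gaussian vectors $g_{a,t}$. Let $h_{a,t}=\tau_{a,t}-\tau_{a,t-1}$. A section $l$ in column block $j$ follows the soft martingale, with $m_{l,t}=\sqrt\theta\,\mu(\kappa\bar\tau_{j,t})$ and Brownian increment
\[
W(\kappa\bar\tau_{j,t})-W(\kappa\bar\tau_{j,t-1})=\sum_{a\sim j}\sqrt{\theta h_{a,t}}\;g_{a,t,l}.
\]
The Brownian bridges are seeds, and round $K+1$ draws the nonzero position.

Let $\bar F_{j,t}$ be the average of $F(\kappa u)$ over $[\bar\tau_{j,t-1},\bar\tau_{j,t}]$. Regressing $g_{a,t,l}$ on the Brownian increment and using Lemma~\ref{lem:sections} gives $\E\langle m_{l,t}-m_{l,t-1},g_{a,t,l}\rangle=\theta\bar F_{j,t}\sqrt{h_{a,t}}$. Since $L_0\theta/n_0=P/H$, the correlation in \eqref{eq:Delta} for block $a$ is $\alpha_{a,t}\sqrt{h_{a,t}}$, where
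\[
\alpha_{a,t}=\frac PH\sum_{j\sim a}\bar F_{j,t}\le\chi_{a,t-1}.
\]
Exchanging the order of summation and using \eqref{eq:step},
\begin{equation}\label{eq:area}
\sum_a\sum_{t\le K}\alpha_{a,t}h_{a,t}=\sum_j\int_0^{\bar\tau_{j,K}}PF(\kappa u)\,du\ge\Lambda\big(2R-O(\eps)\big).
\end{equation}

Each of the $2(H-1)$ boundary blocks contributes $O(1)$ to \eqref{eq:area} and has $\Delta=O(1)$. The other $\Lambda-H+1$ blocks have $\chi_{a,0}=1-D$, so Lemma~\ref{lem:schedule} applies to them. By \eqref{eq:area} and $H/\Lambda\le\eps$, the average of $\Delta$ over all row blocks is at most $D+O(\eps)$.

By Theorem~\ref{thm:finite} and Remark~\ref{rem:extend}, the finite-length error in each block is $O(K\sqrt{k/n_0})=O(\eps)$. The offset has mean square at most $P/M$ per coordinate, so dropping it costs $O(\eps)$ when $C_1\ge2$. The zero rows cost $O(\Lambda/n)$.

\emph{Running time.} It remains to compute $\mu$. The drift $\mathrm{softmax}(Y)$ is bounded and $1$-Lipschitz, and the equation for $Y$ runs for time at most $\kappa/D=O(k)$. By Gr\"onwall's inequality, Euler's scheme with step $h$ has $L^4$ error $M^{O(1)}\sqrt h$. Draw the final position by inverting the distribution function at a uniform seed. The approximate and exact draws then differ with probability $M^{O(1)}\sqrt h$. So a step $h=(nM)^{-C}$ meets the accuracy required in Remark~\ref{rem:extend}. Since $M$ and $K$ are polynomial in $n$, so is the running time. \IEEEQED

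\end{document}
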